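\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\odel}{\overline{\partial}}

\title{A Short Proof of the Orthodontia Formula for Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the orthodontia formula for Grothendieck polynomials of M\'esz\'aros, Setiabrata, and St.~Dizier. We extend the formula to Rothe diagrams with empty rows inserted, where it follows by a direct induction from the definitions and the braid relations. The same induction recovers their divisibility condition on the monomials of a Grothendieck polynomial.
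\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomial $\mathfrak{S}_w$ and the Grothendieck polynomial $\G_w$ of a permutation $w\in S_n$, both due to Lascoux and Sch\"utzenberger \cite{LS1,LS2}, represent the class of a Schubert variety in the cohomology and in the K-theory of the flag variety. Using Bott--Samelson varieties, Magyar \cite{magyar} showed that $\mathfrak{S}_w$ can be assembled from Demazure operators and the monomials $\omega_j=x_1\cdots x_j$. The order of assembly is dictated by \emph{orthodontia}, an algorithm that straightens the columns of the Rothe diagram $D(w)$ by swapping adjacent rows. M\'esz\'aros, Setiabrata, and St.~Dizier proved that the same recipe with the Demazure--Lascoux operators $\opi_i$ produces $\G_w$. All notation is explained in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1.1]{MSS}}]
\label{thm:main}
If $w\in S_n$ has orthodontic sequence $\bm{i}=(i_1,\ldots,i_r)$, $\bm{k}=(k_1,\ldots,k_n)$, $\bm{m}=(m_1,\ldots,m_r)$, then
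\[
\G_w=\omega_1^{k_1}\cdots\omega_n^{k_n}\,\opi_{i_1}(\omega_{i_1}^{m_1}\opi_{i_2}(\omega_{i_2}^{m_2}\cdots\opi_{i_r}(\omega_{i_r}^{m_r})\cdots)).
\]
\end{theorem}

The obstacle to an inductive proof is that a step of orthodontia need not take a Rothe diagram to a Rothe diagram. Both earlier proofs that we know of work to return to Rothe diagrams. The proof in \cite{MSS} introduces sorted permutations and a partial order on $S_n$. It controls the effect of sorting on $\G_w$ through Lenart's Monk formula \cite{lenart} or pipe dreams, tracks the orthodontic sequence along the partial order, and uses five operator lemmas to carry out a block of row swaps at once. Setiabrata and St.~Dizier \cite{SS} prove an extension to double Grothendieck polynomials, which we do not treat here, using the same sorting and partial order together with pipe dreams.

We instead enlarge the class of diagrams. Let $\sG_D$ be the expression in Theorem~\ref{thm:main} formed from an arbitrary diagram $D$, and let $uD$ be the result of moving each row $j$ of $D$ to row $u(j)$. When $u(1)<\cdots<u(n)$, the diagram $uD(w)$ is $D(w)$ with empty rows inserted.

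\begin{theorem}
\label{thm:spread}
Let $1\leq n\leq N$ and $w\in S_n$. If $u\in S_N$ satisfies $u(1)<\cdots<u(n)$, then
\[\sG_{uD(w)}=\opi_u(\G_w).\]
\end{theorem}

Theorem~\ref{thm:main} is the case where $N=n$ and $u$ is the identity. The stronger statement is easier to prove: a row swap shortens $u$, and deleting a straightened first column deletes the entry $1$ from $w$. No sorting, Monk formula, or pipe dreams are needed, and the only fact about the operators that we take from the literature is that they satisfy the braid relations. The same induction gives the second theorem of \cite{MSS} in a few lines.

\begin{theorem}[{\cite[Theorem 1.2]{MSS}}]
\label{thm:divisibility}
Let $w\in S_n$, and let $\overline{D(w)}$ be the upper closure of $D(w)$. Then $\bm{x}^{\overline{D(w)}}$ is divisible by every monomial of $\G_w$.
\end{theorem}

Our lemmas have precedents. Lemma~\ref{lem:moves} is a K-theoretic form of special cases of the recurrence for characters of flagged Weyl modules \cite{magyar,RS}. Recursions from $S_{n-1}$ to $S_n$ like Lemma~\ref{lem:delete} are classical for Schubert polynomials, as is the device of trading divided differences for Demazure operators; see \cite{macdonald,winkel}. Hafner \cite[Section 2]{hafner}, building on \cite{SS}, uses the braid relations to compute $\sG_D$ when $D$ is a column permutation of a skyline diagram. What we believe to be new is Theorem~\ref{thm:spread} and its use as the inductive statement.

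\subsection*{Outline of this paper}
Section~\ref{sec:background} fixes notation and recalls orthodontia. Section~\ref{sec:recursions} records the recursions for $\sG_D$ and $\G_w$ that drive the induction. Theorems~\ref{thm:spread} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:divisibility} in Section~\ref{sec:application}.

\section{Background}
\label{sec:background}

\subsection{Conventions}
Write $[a]=\{1,\ldots,a\}$, with $[0]=\emptyset$. Permutations are composed as functions, $s_i$ is the transposition of $i$ and $i+1$, and $\ell(u)$ counts the inversions of $u$. In one-line notation, $us_i$ is $u$ with the entries in positions $i,i+1$ exchanged, and $s_iu$ is $u$ with the values $i,i+1$ exchanged. Either exchange raises $\ell$ by one if the two entries were in increasing order, and lowers it by one otherwise. When forming products, we regard $S_n$ as a subgroup of $S_N$ for $n\leq N$.

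\subsection{Operators and Grothendieck Polynomials}
Let $s_i$ act on polynomials in $x_1,x_2,\ldots$ by exchanging $x_i$ and $x_{i+1}$. Set
\[
\partial_i(f)=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\odel_i(f)=\partial_i((1-x_{i+1})f),\qquad
\opi_i(f)=\odel_i(x_if).
\]
Explicitly,
\begin{equation}
\label{eqn:explicit}
\opi_i(f)=\frac{x_i(1-x_{i+1})f-x_{i+1}(1-x_i)\,s_if}{x_i-x_{i+1}}.
\end{equation}
It is standard (see \cite[Section 2]{SS}) that the braid relations
\[
\varphi_i\varphi_{i+1}\varphi_i=\varphi_{i+1}\varphi_i\varphi_{i+1}
\quad\mbox{and}\quad
\varphi_i\varphi_j=\varphi_j\varphi_i\ \mbox{ for }|i-j|>1
\]
hold for $\varphi=\odel$ and for $\varphi=\opi$. They make the next definition unambiguous.

\begin{definition}
The \emph{Grothendieck polynomials} $\G_w$ for $w\in S_n$ are determined by
\[
\G_{n\,\cdots\,2\,1}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}
\quad\mbox{and}\quad
\G_w=\odel_i(\G_{ws_i})\ \mbox{ if } w(i)<w(i+1).
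\]
For a permutation $u$ with reduced word $u=s_{j_1}\cdots s_{j_t}$, set $\opi_u=\opi_{j_1}\cdots\opi_{j_t}$.
\end{definition}

In particular, $\opi_{uv}=\opi_u\opi_v$ whenever $\ell(uv)=\ell(u)+\ell(v)$. Put $\omega_j=x_1\cdots x_j$, with $\omega_0=1$.

\begin{lemma}
\label{lem:operators}
Let $i\geq 1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j\neq i$, multiplication by $\omega_j$ commutes with $\odel_i$ and with $\opi_i$.
\item We have $\opi_i(1)=1$, and $\odel_i(\omega_if)=\omega_{i-1}\opi_i(f)$ for every polynomial $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $s_i\omega_j=\omega_j$. Part (ii) follows from \eqref{eqn:explicit}, part (i), and $\omega_i=\omega_{i-1}x_i$.
\end{proof}

\subsection{Diagrams and Orthodontia}
A \emph{diagram} is a finite list $D=(C_1,C_2,\ldots)$ of subsets of $[N]$, its \emph{columns}. An element $i\in C_j$ is pictured as a box in row $i$ and column $j$, with row $1$ on top. For $u\in S_N$, put $uD=(u(C_1),u(C_2),\ldots)$. The \emph{Rothe diagram} of $w\in S_n$ is $D(w)=(C_1,\ldots,C_n)$, where
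\[C_j=\{i\mid i<w^{-1}(j)\mbox{ and }w(i)>j\}.\]
Thus $C_j$ lists the positions of the entries of $w$ that precede and exceed the entry $j$.

A column is \emph{standard} if it equals $[a]$ for some $a\geq 0$. Any other column $C$ has a \emph{missing tooth}, an integer $i\geq 1$ with $i\notin C$ and $i+1\in C$.

The orthodontia algorithm \cite{magyar}, in the form used in \cite{MSS}, runs as follows on a diagram $D$. For $j\in[N]$, let $k_j$ count the columns equal to $[j]$. Empty all of these columns, and call the result $D_-$. Starting from $D_-$, perform the following for $t=1,2,\ldots$ as long as some column is nonempty.
\begin{itemize}
\item Let $i_t$ be the smallest missing tooth of the first nonempty column, and swap rows $i_t$ and $i_t+1$.
\item Let $m_t$ count the columns now equal to $[i_t]$, and empty them.
\end{itemize}
Since $s_i$ fixes $[j]$ for $j\neq i$, the only standard column that the swap can create is $[i_t]$. So each step begins with no nonempty standard column, and $i_t$ exists. Each swap lowers the sum of the entries of the first nonempty column, so the algorithm stops, say after $r$ steps.

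\begin{definition}
The \emph{orthodontic sequence} of $D$ consists of $\bm{i}=(i_1,\ldots,i_r)$, $\bm{k}=(k_1,\ldots,k_N)$, and $\bm{m}=(m_1,\ldots,m_r)$. The orthodontic sequence of $w\in S_n$ is that of $D(w)$, with $N=n$. We set
\[
\omega(D)=\omega_1^{k_1}\cdots\omega_N^{k_N}
\quad\mbox{and}\quad
\sG_D=\omega(D)\,\opi_{i_1}(\omega_{i_1}^{m_1}\opi_{i_2}(\omega_{i_2}^{m_2}\cdots\opi_{i_r}(\omega_{i_r}^{m_r})\cdots)),
\]
with $\sG_D=\omega(D)$ if $r=0$.
\end{definition}

If $r\geq 1$, then $\omega(s_{i_1}D_-)=\omega_{i_1}^{m_1}$, and the algorithm on $s_{i_1}D_-$ performs steps $2,\ldots,r$ of the algorithm on $D$. Hence
\begin{equation}
\label{eqn:firststep}
\sG_D=\omega(D)\,\opi_{i_1}(\sG_{s_{i_1}D_-}).
\end{equation}

\begin{example}
\label{exp:31542}
For $w=31542$ we have $D(w)=(\{1\},\{1,3,4\},\emptyset,\{3\},\emptyset)$. The algorithm gives $\bm{i}=(2,3,1)$, $\bm{k}=(1,0,0,0,0)$, and $\bm{m}=(0,1,1)$, so $\sG_{D(w)}=\omega_1\opi_2\opi_3(\omega_3\opi_1(\omega_1))$.
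\end{example}

\section{Deleting Columns and Swapping Rows}
\label{sec:recursions}
This section contains one lemma about $\sG_D$ and one about $\G_w$. Both come straight from the definitions.

\begin{lemma}
\label{lem:moves}
Let $D$ be any diagram.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is obtained from $D$ by deleting a column equal to $[a]$, where $a\geq 0$, then $\sG_D=\omega_a\sG_E$.
\item If the first column of $D$ has smallest missing tooth $i$, and row $i$ of $D$ is empty, then $\sG_D=\opi_i(\sG_{s_iD})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), we have $\omega(D)=\omega_a\omega(E)$, while $D_-$ and $E_-$ differ by an empty column, which the algorithm ignores.

In (ii), no column of $D$ equals $[i]$. Thus $s_i$ fixes each standard column of $D$, and (i) gives $\sG_{s_iD}=\omega(D)\sG_{s_iD_-}$. For the same reason, $\omega(D)$ commutes with $\opi_i$. Now apply $\opi_i$ and compare with \eqref{eqn:firststep}, in which $i_1=i$.
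\end{proof}

For $n\geq 2$, $v\in S_{n-1}$, and $p\in[n]$, let $v^{(p)}\in S_n$ be obtained by adding one to each entry of $v$ and then inserting the entry $1$ in position $p$. Every permutation in $S_n$ has this form. For example, $31542=2431^{(2)}$.

\begin{lemma}
\label{lem:delete}
Let $w=v^{(p)}\in S_n$, and let $c=s_ps_{p+1}\cdots s_{n-1}$ (the identity if $p=n$). Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D(w)$ consists of the column $[p-1]$ followed by the columns of $cD(v)$.
\item $\G_w=\omega_{p-1}\opi_c(\G_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutation $c$ fixes $1,\ldots,p-1$ and adds one to each of $p,\ldots,n-1$. It therefore sends the position of $j$ in $v$ to the position of $j+1$ in $w$, preserving order. Since the entry $1$ exceeds no other entry, column $j+1$ of $D(w)$ is the image under $c$ of column $j$ of $D(v)$. The first column of $D(w)$ is $[p-1]$ by definition. This proves (i).

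For (ii), first note that $\G_{v^{(n)}}=\omega_{n-1}\G_v$. This is clear when $v$ is the longest element of $S_{n-1}$. Otherwise $v(i)<v(i+1)$ for some $i\leq n-2$, and downward induction on $\ell(v)$ gives
\[
\G_{v^{(n)}}=\odel_i(\G_{(vs_i)^{(n)}})=\odel_i(\omega_{n-1}\G_{vs_i})=\omega_{n-1}\G_v.
\]
For $q<n$, the permutation $v^{(q)}$ has an ascent at $q$, and $v^{(q)}s_q=v^{(q+1)}$. Using Lemma~\ref{lem:operators}(ii) once for each operator, we conclude that
\[
\G_{v^{(p)}}=\odel_p\cdots\odel_{n-1}(\omega_{n-1}\G_v)=\omega_{p-1}\,\opi_p\cdots\opi_{n-1}(\G_v).\qedhere
\]
\end{proof}

\section{Proof of the Orthodontia Formula}
\label{sec:proof}
We now combine the two lemmas of Section~\ref{sec:recursions}.

\begin{namedtheorem}[\ref{thm:spread}]
Let $1\leq n\leq N$ and $w\in S_n$. If $u\in S_N$ satisfies $u(1)<\cdots<u(n)$, then
\[\sG_{uD(w)}=\opi_u(\G_w).\]
\end{namedtheorem}
\begin{proof}
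Fix $N$. We induct on $n$, and for fixed $n$ on $\ell(u)$. If $n=1$, then $D(w)$ has no boxes and $\G_w=1$, so both sides equal $1$. Let $n\geq 2$, write $w=v^{(p)}$, and put $D=uD(w)$. The first column of $D$ is $C=u([p-1])$.

\smallskip
\emph{Case 1: $C$ is standard.} Then $C=[p-1]$, so $u$ fixes $1,\ldots,p-1$. Its reduced words involve only $s_p,\ldots,s_{N-1}$, and hence $\opi_u$ commutes with $\omega_{p-1}$.

Let $c=s_p\cdots s_{n-1}$. The permutation $uc$ is obtained from $u$ by moving the entry $u(p)$ to the right past the larger entries $u(p+1),\ldots,u(n)$. Thus $uc$ is increasing on $[n-1]$, and $\ell(uc)=\ell(u)+\ell(c)$, so that $\opi_{uc}=\opi_u\opi_c$. Therefore
\begin{align*}
\sG_D&=\omega_{p-1}\,\sG_{ucD(v)} &&\mbox{by Lemmas~\ref{lem:delete}(i) and~\ref{lem:moves}(i)}\\
&=\omega_{p-1}\,\opi_u\opi_c(\G_v) &&\mbox{by induction on $n$}\\
&=\opi_u(\omega_{p-1}\opi_c(\G_v))\\
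&=\opi_u(\G_w) &&\mbox{by Lemma~\ref{lem:delete}(ii).}
\end{align*}

\emph{Case 2: $C$ is not standard.} Let $i$ be its smallest missing tooth. The column $C$ consists of the $p-1$ smallest elements of $u([n])$, and it contains $i+1$ but not $i$. Hence $i\notin u([n])$. All columns of $D$ lie in $u([n])$, so row $i$ of $D$ is empty.

Moreover, $i+1$ is among the first $n$ entries of $u$ and $i$ is not. Thus $s_iu$ is still increasing on $[n]$, and $\ell(s_iu)=\ell(u)-1$. By Lemma~\ref{lem:moves}(ii) and induction on $\ell(u)$,
\[
\sG_D=\opi_i(\sG_{s_iuD(w)})=\opi_i\opi_{s_iu}(\G_w)=\opi_u(\G_w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $N=n$ and $u$ the identity, Theorem~\ref{thm:spread} reads $\sG_{D(w)}=\G_w$.
\end{proof}

\begin{example}
Starting from $w=31542$, the induction visits the following pairs $(u,w)$. Read downward, the last column of the table spells out the formula of Example~\ref{exp:31542}.
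\[
\begin{array}{c|c|l|c|c}
u & w & uD(w) & \mbox{case} & \mbox{contribution}\\ \hline
12345 & 31542 & (\{1\},\{1,3,4\},\emptyset,\{3\},\emptyset) & 1 & \omega_1\\
13452 & 2431 & (\{1,3,4\},\emptyset,\{3\},\emptyset) & 2 & \opi_2\\
12453 & 2431 & (\{1,2,4\},\emptyset,\{2\},\emptyset) & 2 & \opi_3\\
12354 & 2431 & (\{1,2,3\},\emptyset,\{2\},\emptyset) & 1 & \omega_3\\
12354 & 132 & (\emptyset,\{2\},\emptyset) & 1 & \omega_0=1\\
23154 & 21 & (\{2\},\emptyset) & 2 & \opi_1\\
13254 & 21 & (\{1\},\emptyset) & 1 & \omega_1\\
13254 & 1 & (\emptyset) & \mbox{base} & 1
\end{array}
\]
\end{example}

\begin{remark}
The operators $\partial_i$ and $\pi_i(f)=\partial_i(x_if)$ also satisfy the braid relations and Lemma~\ref{lem:operators}. Putting them in place of $\odel_i$ and $\opi_i$ turns the argument above into a proof of Magyar's formula for $\mathfrak{S}_w$ \cite[Proposition 15]{magyar}.
\end{remark}

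\section{Application to the Support of Grothendieck Polynomials}
\label{sec:application}
We close by running the induction of Section~\ref{sec:proof} a second time to bound the monomials of $\G_w$. The \emph{upper closure} $\overline{D}$ of a diagram $D$ replaces each column $C$ by $[\max C]$, where $\max\emptyset=0$. Recording a factor $x_i$ for each box of $\overline{D}$ in row $i$ gives the monomial
\[
\bm{x}^{\overline{D}}=\prod_{C}\omega_{\max C},
\]
where the product runs over the columns of $D$.

\begin{lemma}
\label{lem:divisors}
Let $M$ be a monomial with $s_iM=M$. If every monomial of $f$ divides $M$, then so does every monomial of $\opi_i(f)$.
\end{lemma}
\begin{proof}
Let $d$ be the common exponent of $x_i$ and $x_{i+1}$ in $M$. The numerator in \eqref{eqn:explicit} has degree at most $d+1$ in each of these two variables, so the quotient has degree at most $d$ in each. The degrees in the other variables do not increase.
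\end{proof}

\begin{namedtheorem}[\ref{thm:divisibility}]
Let $w\in S_n$. Then $\bm{x}^{\overline{D(w)}}$ is divisible by every monomial of $\G_w$.
\end{namedtheorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that every monomial of $\sG_D$ divides $\bm{x}^{\overline{D}}$ for each diagram $D=uD(w)$ of Theorem~\ref{thm:spread}. We use the same induction and the same cases. For $n=1$ we have $\sG_D=1$. In Case 1, deleting the first column divides both $\sG_D$ and $\bm{x}^{\overline{D}}$ by $\omega_{p-1}$, and the claim follows by induction.

In Case 2, row $i$ of $D$ is empty, so $s_i$ only moves boxes up and $\bm{x}^{\overline{s_iD}}$ divides $\bm{x}^{\overline{D}}$. By induction, every monomial of $\sG_{s_iD}$ then divides $\bm{x}^{\overline{D}}$. No column of $D$ has maximum $i$, so $s_i$ fixes $\bm{x}^{\overline{D}}$. Since $\sG_D=\opi_i(\sG_{s_iD})$, Lemma~\ref{lem:divisors} finishes the proof.
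\end{proof}

\end{document}
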